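\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\br}{\bar r}
\DeclareMathOperator{\gon}{gon}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}

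\begin{document}

\title[Exact values and optimal bounds]{Exact values and optimal bounds for the normal reduction number of two-dimensional singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 14B05, 14J17, 14H51}
\keywords{Normal reduction number, cone-like singularity, fundamental genus, scrollar invariant}

\begin{abstract}
Let $(A,\m)$ be a non-rational two-dimensional normal local ring and $\br(A)$ its normal reduction number. When $A$ is cone-like, with exceptional curve $C$ of genus $g$ and self-intersection $-d$, Okuma, Watanabe and Yoshida bounded $\br(A)$ in terms of $g$, $d$ and the gonality of $C$. We show that $\br(A)$ equals the largest scrollar invariant $\sigma(C)$ of a pencil on $C$ if $d\ge g$, or if some element of $\m$ has order one along $C$. In particular, $\br(R)=\sigma(\Proj R)$ for standard graded $R$. We replace their bound involving $d$ by one which is optimal for every $g$ and $d$, and we show that $C$ and its normal bundle do not always determine $\br(A)$. Without the cone-like hypothesis we prove $\br(A)\le 2p_f(A)$, where $p_f(A)$ is the fundamental genus. This is optimal for every value of $p_f(A)$.
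\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be an excellent two-dimensional normal local ring which contains an algebraically closed field $k\cong A/\m$. We write $\overline J$ for the integral closure of an ideal $J$. The letter $I$ always stands for an $\m$-primary ideal with $\overline I=I$. If $Q$ is a minimal reduction of $I$, the number
\[
\br(I)=\min\{r\ge 1 \mid \overline{I^{n+1}}=Q\overline{I^n}\ \text{ for all } n\ge r\}
\]
does not depend on $Q$. The maximum $\br(A)$ of these numbers is the \emph{normal reduction number} of $A$. It equals $1$ exactly when $A$ is rational (\cite[Proposition 1.1]{OWY}), so we assume throughout that $A$ is not rational. We study the following question.

\medskip
{\bf Question.} Which geometric data on a resolution of $\Spec A$ determine $\br(A)$, and what are the best bounds that such data give?

\medskip
The ring $A$ is \emph{cone-like} if the exceptional set of its minimal resolution is one smooth curve $C$. Let $g$ be the genus of $C$, let $\gon(C)$ be its gonality, and put $d=-C^2$. We keep the name $C$ for its strict transforms, and write $I=I_Z$ if $I\cO_X=\cO_X(-Z)$ on a resolution $X$. Our starting point is a theorem of Okuma, Watanabe and Yoshida.

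\begin{thm}[{\cite[Theorem 3.8]{OWY}}]\label{t:old}
Let $A$ be cone-like and $I=I_Z$. Then $\br(I)\le \fl{(2g-2)/d}+2$ when $ZC=0$, and $\br(I)\le\fl{(2g-2)/\gon(C)}+2$ when $ZC<0$.
\end{thm}

They deduced that $\br(A)=d-1$ for the cone over a smooth plane curve of degree $d$. In \cite{OWY2} they extended Theorem \ref{t:old} to almost cone singularities, and proved for these that $\br(A)\le p_f(A)+1$. Here $p_f(A)$ is the fundamental genus, which is $g$ in the cone-like case. The same paper shows, by an example due to Tomari, that this inequality fails for general $A$. For general $A$ one has the following bound in terms of the arithmetic genus $p_a(A)\ge p_f(A)$.

\begin{thm}[{\cite[Theorem B]{NNO}, \cite[Theorem 1.3]{OWY2}}]\label{t:pa}
$\br(A)\le p_a(A)+1$.
\end{thm}

To state our results, we put, for a smooth projective curve $C$ of genus $g\ge 1$,
\[
\sigma(C)=2+\max\{n\ge 0\mid H^1(C,L^{n})\ne 0 \text{ for some } L\},
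\]
where $L$ runs over the globally generated invertible sheaves of positive degree. Equivalently, $\sigma(C)$ is the largest $e$ such that $\cO_{\PP^1}(-e)$ is a summand of $\psi_*\cO_C$ for some finite morphism $\psi\colon C\to\PP^1$. Thus it is the largest scrollar invariant of a pencil on $C$. Clearly $\sigma(C)\le\fl{(2g-2)/\gon(C)}+2$. We also put
\[
\beta(g,d)=\max\left\{\fl{\frac{2g}{d+1}},\ \fl{\frac{2g}{d+2}}+1\right\}.
\]

\begin{thm}\label{t:A}
Let $A$ be cone-like, and let $N$ be the conormal sheaf of $C$ in the minimal resolution.
\begin{enumerate}
\item We have $\br(A)\ge\sigma(C)$. Equality holds if some element of $\m$ has order one along $C$, or if $h^0(N)\ge2$, or if $d\ge g$.
\item If $I=I_Z$ and $ZC=0$, then $\br(I)\le\beta(g,d)$. This bound is attained for every $g\ge 1$ and $d\ge 1$.
\item In general, $\br(A)$ is not determined by the pair $(C,N)$.
\end{enumerate}
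\end{thm}

Parts (1) and (2) are proved for a class which also contains the almost cone singularities (Theorems \ref{t:bound} and \ref{t:exact}, Example \ref{e:sharp}). It follows that $\br(R)=\sigma(\Proj R)$ for every non-rational normal graded ring $R$ of dimension two with $R_1\ne0$. In particular, the normal reduction number of a standard graded ring does not depend on the projective embedding of its curve. For all $g,d\ge1$, the number $\beta(g,d)$ is strictly smaller than both $\fl{(2g-2)/d}+2$ and $g+1$. When none of the conditions in (1) holds we obtain only bounds for $\br(A)$. Part (3), proved in Example \ref{e:noncone}, shows that no formula in $C$ and $N$ can cover all these cases.

Our second result needs no assumption on the resolution.

\begin{thm}\label{t:B}
We have $\br(A)\le 2p_f(A)$. For every $p\ge1$ there is a ring $A$ with $p_f(A)=p$ and $\br(A)=2p$.
\end{thm}

See Corollary \ref{c:2pf} and Example \ref{e:sharp}. Neither of Theorems \ref{t:pa} and \ref{t:B} contains the other. However, $p_a(A)$ is unbounded when $p_f(A)\ge 2$ is fixed (see \cite[\S2]{OWY2}), so Theorem \ref{t:pa} gives no bound in terms of $p_f(A)$. The case $p_f(A)=1$ is a theorem of Okuma \cite{Ok}.

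Our upper bounds rest on duality on non-reduced curves, in the manner of \cite[Lemma 2.4]{CFHR}, and on Konno's chain-connected components \cite{Ko}. Both tools were applied to this subject in \cite{OWY2}. The gain here comes from keeping one inequality for each component of a cycle, rather than a single inequality of Euler characteristics. The lower bounds come from Proposition \ref{p:real}, which produces ideals with prescribed cohomology.

\section{The sequence $q(nI)$ and invertible sheaves on cycles}

Let $X\to\Spec A$ be a resolution with exceptional set $E=\bigcup E_i$ and canonical divisor $K_X$. A \emph{cycle} is a divisor supported on $E$, and a positive cycle is regarded as a projective scheme over $k$. We say that a sheaf is \emph{generated} if it is generated by its global sections. For $I=I_Z$ and $n\ge0$, put $q(nI)=h^1(\cO_X(-nZ))$. This number does not depend on $X$.

\begin{prop}[{\cite[Proposition 2.2]{OWY}}]\label{p:q}
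The sequence $q(nI)$ is non-increasing, and $q(nI)>q((n+1)I)$ if and only if $n\le\br(I)-2$.
\end{prop}

There is a cycle $W>0$ with $\cO_X(-W)$ ample. Hence there are cycles $V>0$ with $H^1(\cO_X(-V))=0$. Since $H^1$ is right exact on $X$, any such $V$ satisfies
\begin{equation}\label{eq:gen}
H^1(\cG(-V))=0\quad\text{for every generated coherent sheaf }\cG .
\end{equation}
In particular, $h^1(\cL)=h^1(\cL|_V)$ for every generated invertible sheaf $\cL$ on $X$. So the sequence $q(nI)$ is given by the powers of a generated invertible sheaf on a cycle. The next proposition is the converse. Its construction extends those of \cite[Example 3.9]{OWY} and \cite[\S3]{NNO}.

\begin{prop}\label{p:real}
Let $Y>0$ be a cycle on $X$ and $\cM$ a generated invertible sheaf on $Y$. Then there is an ideal $I=I_Z$, with $Z$ on a resolution $X'$ dominating $X$, such that
\[
q(nI)=h^1(Y,\cM^{n})\quad\text{for all } n\ge1 .
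\]
Moreover, $-ZE_i'=\deg \cM|_{E_i}$ for the strict transform $E_i'$ of each $E_i\le Y$.
\end{prop}

\begin{proof}
Choose a cycle $W>0$ with $\cO_X(-W)$ so ample that $\cO_X(-W-Y)$ is generated, $H^1(\cO_X(-W-Y))=0$, and $\cO_Y(-W)\otimes\cM^{-1}$ is very ample. By Bertini's theorem, the last sheaf has a section whose zero scheme $\Gamma\subset Y$ meets $Y_{\rm red}$ transversally at smooth points. Let $\cJ\subset\cO_X$ be the ideal sheaf of $\Gamma$. At a point of $\Gamma$ we have $\cJ=(x^a,y)$, where $x,y$ are regular parameters and $x^a$ defines $Y$. Therefore every $\cJ^n$ is integrally closed, and $\cJ^n\cap\cO_X(-Y)=\cJ^{n-1}\cO_X(-Y)$.

Put $\cF=\cJ\cO_X(-W)$. As $\cO_Y(-W)\otimes\cO_Y(-\Gamma)\cong\cM$, the powers of the ideal sheaf $\cF$ fit into exact sequences
\[
0\to\cF^{n-1}(-W-Y)\to\cF^n\to\cM^n\to0\qquad(n\ge1).
\]
The case $n=1$ shows that $\cF$ is generated. Thus $I=H^0(\cF)$ is an $\m$-primary integrally closed ideal with $I\cO_X=\cF$. By \eqref{eq:gen} the left-hand terms have no $H^1$, so $h^1(\cF^n)=h^1(\cM^n)$.

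Let $\pi\colon X'\to X$ be a sequence of point blow-ups with $I\cO_{X'}=\cO_{X'}(-Z)$. Then $\pi_*\cO_{X'}(-nZ)=\overline{\cF^n}=\cF^n$. Also $R^1\pi_*\cO_{X'}(-nZ)=0$, because $\cO_{X'}(-nZ)$ is generated and $R^1\pi_*\cO_{X'}=0$. Hence $q(nI)=h^1(\cF^n)$. Finally, $\cO_{E_i'}(-Z)$ is the pull-back of $(\cJ\cO_{E_i})(-W)\cong\cM|_{E_i}$.
\end{proof}

\begin{defn}
For a cycle $Y>0$ we write the dualizing sheaf as $\omega_Y=\cO_X(K_X+Y)/\cO_X(K_X)$, so that $\omega_{Y'}\subset\omega_Y$ for $Y'\le Y$. Let $\cM$ be an invertible sheaf on $Y$. A section $\eta$ of $\omega_Y\otimes\cM^{-1}$ has a pole order $y_i\ge0$ along each $E_i$. We call $Y'=\sum y_iE_i$ the \emph{polar cycle} of $\eta$. It is the smallest cycle such that $\eta$ is a section of $\omega_{Y'}\otimes\cM^{-1}$.
\end{defn}

For $E_i\le Y'$, the section $\eta$ restricts to a nonzero section of $\cO_{E_i}(K_X+Y')\otimes\cM^{-1}$. Hence the polar cycle satisfies
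\begin{equation}\label{eq:polar}
(K_X+Y')E_i\ge\deg\cM|_{E_i}\quad\text{for every }E_i\le Y'.
\end{equation}

\begin{prop}\label{p:crit}
Let $n\ge0$.
\begin{enumerate}
\item Suppose that $I=I_Z$ on $X$ and $\br(I)\ge n+2$. Then there are a connected cycle $Y>0$ with $-ZY\ge2$ and a section of $\omega_Y(nZ)$ with polar cycle $Y$.
\item Let $\cM$ be a generated invertible sheaf on a cycle $Y>0$, of positive degree on some component. Suppose that $\omega_Y\otimes\cM^{-n}$ has a section with polar cycle $Y$. Then the ideal $I$ of Proposition \ref{p:real} has $\br(I)\ge n+2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\cL=\cO_X(-Z)$. By Proposition \ref{p:q} and \eqref{eq:gen}, some cycle $Y>0$ satisfies $h^1(\cL^n|_Y)>h^1(\cL^{n+1}|_Y)$. Take a minimal one; it is connected. A general $f\in H^0(\cL)$ gives an exact sequence
\[
0\to\cL^n|_Y\xrightarrow{\ f\ }\cL^{n+1}|_Y\to\cO_\Gamma\to0,
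\]
where $\Gamma$ is a finite scheme of length $-ZY$. If this length were at most one, then $H^0(\cL^{n+1}|_Y)\to H^0(\cO_\Gamma)$ would be onto, as $\cL$ is generated. The two values of $h^1$ would then agree. So $-ZY\ge2$.

For $0<Y'\le Y$, multiplication by $f$ is an injection
\[
H^0(\omega_{Y'}\otimes\cL^{-n-1})\to H^0(\omega_{Y'}\otimes\cL^{-n}).
\]
By duality and the choice of $Y$, it is onto for $Y'<Y$ but not for $Y'=Y$. For $Y'=Y$, any section outside the image therefore has polar cycle $Y$.

(2) Let $f\in H^0(\cM)$ be general and $j>n$. Multiplication by $f^{j-n}$ embeds $H^0(\omega_Y\otimes\cM^{-j})$ in $H^0(\omega_Y\otimes\cM^{-n})$ and preserves polar cycles. For large $j$, no section in the first space has polar cycle $Y$, by \eqref{eq:polar}. Hence $q(jI)<h^1(\cM^n)\le q(nI)$; for $n=0$ the last inequality is $h^1(\cO_Y)\le h^1(\cO_X)$. Now apply Proposition \ref{p:q}.
\end{proof}

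\section{The vanishing theorem and the fundamental genus}

We begin with the standard terminology for cycles.

\begin{defn}
\begin{enumerate}
\item The \emph{fundamental cycle} $\Z_X$ is the smallest positive cycle which is anti-nef, that is, satisfies $\Z_XE_i\le0$ for all $i$.
\item For a cycle $D>0$, put $p_a(D)=(K_X+D)D/2+1$. The \emph{fundamental genus} is $p_f(A)=p_a(\Z_X)$, and $p_a(A)$ is the maximum of all $p_a(D)$.
\item A \emph{computation sequence} is a sequence of cycles $D_1<D_2<\cdots$ in which $D_1$ is a component of $E$ and $D_{i+1}=D_i+E_{j_i}$ with $D_iE_{j_i}>0$. Any such sequence can be continued until it stops at $\Z_X$. We write $\cB_X$ for the set of cycles occurring in computation sequences.
\item For a divisor $L$, let $L^\perp$ be the sum of the $E_i$ with $LE_i=0$. Let $p_g(L^\perp)$ be the maximum of $h^1(\cO_Y)$ over the cycles $Y\ge 0$ supported on $L^\perp$.
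\end{enumerate}
\end{defn}

Along a computation sequence we have
\begin{equation}\label{eq:step}
p_a(D_{i+1})-p_a(D_i)=p_a(E_{j_i})+D_iE_{j_i}-1\ge p_a(E_{j_i})\ge 0.
\end{equation}
Thus $0\le p_a(D)\le p_f(A)$ for $D\in\cB_X$. The cycle in the next lemma is Konno's chain-connected component \cite{Ko}; we include the short proof.

\begin{lem}\label{l:D}
Let $Y>0$ be a connected cycle. Among the members of $\cB_X$ which are $\le Y$ there is a largest one, $D=D(Y)$. It has the same support as $Y$, and $DE_i\le0$ for every $E_i\le Y-D$. In particular,
\begin{equation}\label{eq:D}
(K_X+Y)D=2p_a(D)-2+(Y-D)D\le2p_a(D)-2.
\end{equation}
\end{lem}

\begin{proof}
Start a computation sequence at a component of $Y$, and continue it as long as possible without exceeding $Y$. Its last term $D$ satisfies $DE_i\le0$ for $E_i\le Y-D$. Since $Y$ is connected, this forces $D$ to contain every component of $Y$.

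Let $\{D_i\}$ be any computation sequence bounded by $Y$. Then $D_1\le D$. Suppose that $D_i\le D$ but $D_{i+1}\not\le D$. Then $E_{j_i}$ does not occur in $D-D_i$, and $E_{j_i}\le Y-D$. This gives $0\ge DE_{j_i}\ge D_iE_{j_i}>0$, a contradiction.
\end{proof}

R\"ohr's vanishing theorem \cite{Ro} says that $H^1(\cO_X(L))=0$ if $LD>2p_a(D)-2$ for all $D\in\cB_X$. The conclusion of the next theorem was obtained in \cite[Theorem 1.2]{OWY2} under a stronger hypothesis. There the inequality is also required for certain cycles $D+D'$ with $D'$ supported on $L^\perp$, whose genus can exceed $p_f(A)$. We show that these cycles are not needed.

\begin{thm}\label{t:van}
Let $L$ be a divisor on $X$ such that some section of $\cO_X(L)$ vanishes identically on no $E_i$. If $LD>2p_a(D)-2$ for every $D\in\cB_X$ with $LD>0$, then $h^1(\cO_X(L))=p_g(L^\perp)$.
\end{thm}

\begin{proof}
The given section shows that $L$ is nef, and that $\cO_X(L)$ is trivial on every cycle supported on $L^\perp$. For a cycle $V>0$, let $V_0$ be its part supported on $L^\perp$. Take $V$ so large that $h^1(\cO_V(L))=h^1(\cO_X(L))$ and $h^1(\cO_{V_0})=p_g(L^\perp)$. By duality, it suffices to show that the polar cycle of every section of $\omega_V(-L)$ is supported on $L^\perp$.

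Let $Y$ be a connected component of such a polar cycle, and let $D=D(Y)$. By \eqref{eq:polar} and \eqref{eq:D},
\[
LD\le(K_X+Y)D\le2p_a(D)-2.
\]
Hence $LD=0$. As $L$ is nef and $D$ has the same support as $Y$, the cycle $Y$ is supported on $L^\perp$.
\end{proof}

\begin{cor}\label{c:2pf}
$\br(A)\le2p_f(A)$.
\end{cor}

\begin{proof}
Since $A$ is not rational, $p_f(A)\ge1$. Let $I=I_Z$. For every $n\ge2p_f(A)-1$, Theorem \ref{t:van} applies to $L=-nZ$ and gives $q(nI)=p_g(Z^\perp)$. We conclude by Proposition \ref{p:q}.
\end{proof}

\section{Central curves and the main theorems}

\begin{defn}
A \emph{central curve} of $A$ is a smooth irreducible exceptional curve $C$ of genus $g=p_f(A)$ on some resolution $X$. We put $N=\cO_C(-\Z_X)$ and $d=\deg N\ge0$.
\end{defn}

Since $g\ge1$, the image of $C$ on the minimal resolution is a curve. Its arithmetic genus is at most $p_f(A)$, so it is smooth. Hence $C$ appears on every resolution. The fundamental cycle is compatible with pull-back, so $N$ does not depend on $X$. Cone-like singularities have a central curve, and for them $g$, $d$ and $N$ are as in the introduction. The almost cone singularities of \cite{OWY2} also have a central curve.

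\medskip
{\bf In this section we assume that $A$ has a central curve $C$.}

\begin{lem}\label{l:B}
Let $D\in\cB_X$. If $C\not\le D$, then $p_a(D)=0$. If $C\le D$, then $C$ has coefficient one in $D$, $p_a(D)=g$, $DC\le-d$, and $DE_i\le1$ for all $i$.
\end{lem}

\begin{proof}
Consider a computation sequence which passes through $D$ and ends at $\Z_X$. By \eqref{eq:step}, each use of $C$ contributes at least $g$ to $p_a(\Z_X)=g$, and no step contributes negatively. So $C$ is used exactly once, and $p_a$ is $0$ before this step and $g$ from then on.

Let $C\le D$. The effective cycle $\Z_X-D$ does not contain $C$, so $DC\le\Z_XC=-d$. If $DE_i\ge2$, then $D+E_i\in\cB_X$ would have $p_a(D+E_i)>g$, which is impossible.
\end{proof}

Let us call a cycle $Y>0$ \emph{admissible} if $(K_X+Y)E_i\ge0$ for all $E_i\le Y$. By \eqref{eq:polar}, the polar cycle of a nonzero section of $\omega_V\otimes\cM^{-1}$ is admissible whenever $\cM$ is a generated invertible sheaf on a cycle $V$.

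\begin{lem}\label{l:adm}
An admissible cycle $Y$ is connected and contains $C$. If $m+1$ is the coefficient of $C$ in $Y$ and $D=D(Y)$, then
\[
(K_X+Y)D\le2g-2-md\qquad\text{and}\qquad Y\le C+mD.
\]
In particular, $Y=C$ if $m=0$.
\end{lem}

\begin{proof}
Each connected component $Y'$ of $Y$ is admissible, so $p_a(D(Y'))\ge1$ by \eqref{eq:D}. By Lemma \ref{l:B}, $Y'$ contains $C$. This proves the first assertion. The coefficient of $C$ in $Y-D$ is $m$, so Lemmas \ref{l:D} and \ref{l:B} give $(Y-D)D\le mCD\le-md$. The first inequality now follows from \eqref{eq:D}.

We prove the second inequality by induction on $m$. If $m=0$, then
\[
2g-2+(Y-C)C=(K_X+Y)C\le(K_X+Y)D\le2g-2.
\]
So $Y-C$ is disjoint from $C$, and $Y=C$. If $m\ge1$, then $Y-D$ is admissible, because $DE_i\le0$ for $E_i\le Y-D$. By induction,
\[
Y-D\le C+(m-1)\,D(Y-D)\le C+(m-1)D. \qedhere
\]
\end{proof}

The main theorems depend on the following proposition.

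\begin{prop}\label{p:key}
Let $I=I_Z$, and assume that $n=\br(I)-2\ge0$. Let $Y$ be as in Proposition \ref{p:crit} {\rm(1)}. Let $m+1$ be the coefficient of $C$ in $Y$, and put $\mu=-Z\cdot D(Y)$. Then $m\ge0$, $\mu\ge1$, and the following hold.
\begin{enumerate}
\item $n\mu+md\le2g-2$.
\item $H^1(C,\cO_C(-nZ)\otimes N^m)\ne0$.
\item If $ZC=0$, then $(m-n)\mu\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D=D(Y)$. Since $ZY<0$ and $D$ has the same support as $Y$, we have $\mu\ge1$. By \eqref{eq:polar},
\begin{equation}\label{eq:nZ}
(K_X+Y)E_i\ge-nZE_i\ge 0\quad\text{for every }E_i\le Y.
\end{equation}
So $Y$ is admissible, and Lemma \ref{l:adm} gives $m\ge0$ and (1).

(2) The section in Proposition \ref{p:crit} (1) restricts to a nonzero section of $\omega_C\otimes\cO_C(Y-C+nZ)$. By Lemma \ref{l:adm}, the cycle $m\Z_X-(Y-C)$ is effective, and it does not contain $C$. Hence $\omega_C\otimes N^{-m}\otimes\cO_C(nZ)$ has a nonzero section. Now use duality on $C$.

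(3) Let $B$ be the connected component of $Z^\perp$ containing $C$, and let $Z_B$ be the fundamental cycle on $B$. It belongs to $\cB_X$. As in \cite[Proposition 3.6]{OWY}, the cycle $Z+Z_B$ is anti-nef. Indeed, if $Z_BE_i>0$, then $E_i$ meets $B$ without lying in it. Then $ZE_i\le-1$, while $Z_BE_i\le1$ by Lemma \ref{l:B}.

Let $Y'$ be obtained from $Y-nZ_B$ by replacing the negative coefficients by zero. Then $Y-Y'$ is effective and supported on $B$. So $ZY'=ZY\le-2$, and in particular $Y'>0$. For $E_i\le Y'$, \eqref{eq:nZ} gives
\[
(K_X+Y')E_i\ge(K_X+Y-nZ_B)E_i\ge-n(Z+Z_B)E_i\ge0.
\]
Thus $Y'$ is admissible. It therefore contains $C$, necessarily with coefficient $m+1-n$. Lemma \ref{l:adm} yields $Y'\le C+(m-n)D(Y')\le C+(m-n)D$. Intersecting with the nef divisor $-Z$, we get $2\le-ZY'\le(m-n)\mu$.
\end{proof}

The new statement in the next theorem is (1). Part (2) is the gonality bound of \cite{OWY} and \cite{OWY2}, in the present setting.

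\begin{thm}\label{t:bound}
Let $I=I_Z$.
\begin{enumerate}
\item If $ZC=0$, then $\br(I)\le\beta(g,d)$.
\item If $ZC<0$, then $\br(I)\le\fl{(2g-2)/\gon(C)}+2$. If moreover $H^0(N)\ne0$, then $\br(I)\le\sigma(C)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $n=\br(I)-2\ge0$, and we use Proposition \ref{p:key}.

(1) If $\mu=1$, then $m\ge n+2$. So $n+(n+2)d\le2g-2$, that is, $(n+2)(d+1)\le2g$. If $\mu\ge2$, then $m\ge n+1$. So $2n+(n+1)d\le2g-2$, that is, $(n+1)(d+2)\le2g$.

(2) The sheaf $L=\cO_C(-Z)$ is generated and of positive degree, so $\mu\ge\deg L\ge\gon(C)$. Since $n\mu\le2g-2$, the first bound follows. If $H^0(N)\ne0$, then $H^1(L^n\otimes N^m)\ne0$ implies $H^1(L^n)\neq0$.
\end{proof}

\begin{rem}\label{r:comp}
Let $d\ge1$. If $j\ge2$, each of the inequalities $j(d+1)\le2g$ and $(j-1)(d+2)\le2g$ implies $(j-1)d\le2g-2$. Hence $\beta(g,d)\le\fl{(2g-2)/d}+1$. Also $\beta(g,d)\le\beta(g,1)=g$. For $d=0$ we have $\beta(g,0)=2g$.
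\end{rem}

\begin{thm}\label{t:exact}
We have $\br(A)\ge\sigma(C)$, with equality under each of the following conditions:
\begin{enumerate}
\item[(a)] there is an element $s\in\m$ with $\ord_C(s)=1$;
\item[(b)] $h^0(N)\ge2$;
\item[(c)] $d\ge g$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L$ be a generated invertible sheaf of positive degree on $C$ with $H^1(L^{\sigma(C)-2})\ne0$. By duality, Proposition \ref{p:crit} (2) applies to $Y=C$ and $\cM=L$. It gives $\br(A)\ge\sigma(C)$.

For the converse, let $I=I_Z$ and $n=\br(I)-2$. As $\sigma(C)\ge2$, we may assume that $n\ge1$. Let $Y$ and $m$ be as in Proposition \ref{p:key}, and let $\eta$ be a section of $\omega_Y(nZ)$ with polar cycle $Y$.

(a) Choose $f_0,f_1\in I$ which generate $\cO_X(-Z)$, for instance generators of a minimal reduction. Number them so that $t=\ord_C(f_1/f_0)\ge0$. We regard them as sections of $\cO_X(-Z)$; then $f_0$ does not vanish identically on $C$.

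We claim that $nt\le m$. There is a component $E_i\le Y$ with $ZE_i<0$. The section $f_1$ does not vanish identically on $E_i$, because one section cannot generate a sheaf of positive degree. Hence $f_1^n\eta$ is a nonzero section of $\omega_Y$. Its polar cycle is admissible, and so contains $C$. Its pole order along $C$ is $\max\{m+1-nt,0\}$, and the claim follows.

By the claim we may fix $f_0$ and choose $f_1$ with $t$ as large as possible. Consider the nonzero rational function $\psi=(f_1/s^tf_0)|_C$ on $C$. If $\psi$ were a constant $c$, then replacing $f_1$ by $f_1-cs^tf_0$ would increase $t$. So $\psi$ is not constant.

The sections $\xi=s^mf_0^n\eta$ and $\xi'=s^{m-nt}f_1^n\eta$ of $\omega_Y$ have pole order exactly one along $C$. By Lemma \ref{l:adm}, both have polar cycle $C$. They are thus nonzero regular differentials on $C$, and $\xi'=\psi^n\xi$. Therefore $\xi$ vanishes on $n$ times the polar divisor of $\psi$. For $L=\psi^*\cO_{\PP^1}(1)$ this means that $H^0(\omega_C\otimes L^{-n})\ne0$. Hence $n+2\le\sigma(C)$.

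(b) By Theorem \ref{t:bound} (2) we may assume that $ZC=0$. Then $\cO_C(-Z)$ is trivial, being generated and of degree zero. Proposition \ref{p:key} gives $m>n$ and $H^1(N^m)\ne0$. The subsheaf $L\subset N$ generated by $H^0(N)$ has positive degree, and $H^1(L^m)\ne0$. Hence $n+2<m+2\le\sigma(C)$.

(c) Here $H^0(N)\ne0$ by the Riemann--Roch theorem, and $\beta(g,d)\le2$. So Theorem \ref{t:bound} gives the result.
\end{proof}

We can now decide when the bound $g+1$ of \cite{OWY2} is reached.

\begin{cor}
Assume that $g\ge2$ and $d\ge1$. Then $3\le\br(A)\le g+1$, and $\br(A)=g+1$ if and only if $C$ is hyperelliptic.
\end{cor}

\begin{proof}
Taking $L=\omega_C$ gives $\sigma(C)\ge3$. By Theorem \ref{t:bound} and Remark \ref{r:comp}, we have $\br(A)\le g+1$, and $\br(A)\le g$ if $\gon(C)\ge3$. If $C$ has a pencil $L$ of degree two, then $L^{g-1}\cong\omega_C$, so $\br(A)\ge\sigma(C)\ge g+1$.
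\end{proof}

In two of the examples below we use Artin's contraction theorem \cite[Corollary 6.12]{Ar}. It says that a connected complete curve with negative definite intersection matrix on a smooth surface $S$ over $k$ contracts to a normal point of an algebraic space. The completed local ring of that point has a resolution, obtained from $S$ by base change, whose cycles are the cycles on $S$ supported on the given curve.

\begin{ex}\label{e:sharp}
For all $g\ge1$ and $d\ge0$, we construct a ring $A$ with these invariants and an ideal $I=I_Z$ such that
\[
ZC=0\quad\text{and}\quad\br(I)=\beta(g,d).
\]
For $d\ge1$ the ring is cone-like. For $d=0$ it has $\br(A)=2p_f(A)=2g$. This completes the proofs of Theorem \ref{t:A} (2) and Theorem \ref{t:B}.

If $\beta(g,d)=1$, then $d\geq 1$; take any cone with these invariants and apply Proposition \ref{p:real} to $\cM=\cO_C$. So assume that $\beta(g,d)\ge2$. For $\mu\in\{1,2\}$ put
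\[
e=2/\mu,\qquad m=\fl{2g/(d+\mu)},\qquad n=m-e.
\]
The two values of $n+2$ are the two terms in the definition of $\beta(g,d)$. Choose $\mu$ with $n+2=\beta(g,d)$, taking $\mu=1$ if $d=0$.

Let $C$ be a separable double cover of $\PP^1$ of genus $g$ with at least two ramification points. (In characteristic two, take $y^2+y=x^{2g-1}+x^{-1}$.) Let $P$ be a ramification point, and let $e(Q_1+\dots+Q_\mu)$ be another fiber, with the $Q_i$ distinct. Since $K_C\sim(2g-2)P$, there is a rational differential $\theta$ with divisor $2gP-e\sum Q_i$.

Put $\Delta=(d+\mu)P-\sum Q_i$. Let
\[
\rho\colon S_0=\Spec_C\bigoplus_{j\ge0}\cO_C(j\Delta)t^j\to C,
\]
and identify $C$ with the zero section. Then $C^2=-d$ and $\di(t)=C+\rho^*\Delta$. The form $\theta\wedge dt/t$ has divisor $\rho^*\di(\theta)-C$. So $\eta=\theta\wedge dt/t^{m+1}$ has divisor
\[
-(m+1)C+n\sum\rho^*Q_i+c\,\rho^*P,\qquad c=2g-m(d+\mu)\ge0.
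\]
Let $S\to S_0$ be the blow-up of the points $Q_i\in C$, with exceptional curves $E_i$. Let $H$ be the strict transform of $\sum\rho^*Q_i$. Then $t$ defines a morphism $S\to\PP^1$ with polar divisor $H$, and $HC=0$, $HE_i=1$. On $S$ we have
\begin{equation}\label{eq:eta}
\di(\eta)=-Y+nH+c\,\rho^*P,\qquad Y=(m+1)C+e\sum E_i.
\end{equation}
Thus $\cM=\cO_Y(H)$ is generated, and $\eta$ gives a section of $\omega_Y\otimes\cM^{-n}$ with polar cycle $Y$.

Suppose that $d\ge1$. Then $S$ is a resolution of the cone $\Spec\bigoplus_{j\ge 0} H^0(\cO_C(j\Delta))$. Let $A$ be the local ring at the vertex. Propositions \ref{p:real} and \ref{p:crit} (2) give an ideal $I_Z$ with $ZC=0$ and $\br(I_Z)\ge\beta(g,d)$. Equality holds by Theorem \ref{t:bound}.

Suppose that $d=0$, so that $m=2g$. Take a point $P'\in C$ other than $P$ and $Q_1$. Blow up $2g+1$ more times: first at $P'$, and then each time at the point where the latest exceptional curve meets the strict transform of $\rho^*P'$. We get a chain $T_1,\dots,T_{2g+1}$, and $\eta$ has pole order $2g+1-j$ along $T_j$. So the formula for $\di(\eta)$ in \eqref{eq:eta} remains true if we add $\sum_{j=1}^{2g}(2g+1-j)T_j$ to $Y$.

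The support of $Y$ is now the chain $E_1,C,T_1,\dots,T_{2g}$, with self-intersection numbers $-1,-2,\dots,-2$. It is negative definite; let $A$ be obtained by contracting it. The fundamental cycle is the reduced chain. Hence $p_f(A)=g$ and $\Z_XC=0$, and we conclude as before.
\end{ex}

\section{The graded case}

Let $R=\bigoplus_{n\ge0}R_n$ be a two-dimensional normal graded domain, finitely generated over $R_0=k$. Assume that $C=\Proj R$ has genus $g\ge1$. We write $\br(R)$ for the normal reduction number of its localization at $\m=R_+$.

\subsection{Rings with an element of degree one}

\begin{thm}\label{t:graded}
If $R_1\ne0$, then $\br(R)=\sigma(C)$.
\end{thm}

\begin{proof}
We use the star-shaped resolution of $\Spec R$ (see \cite{Pi}, \cite{TW}). Its exceptional set $E$ consists of $C$ and disjoint chains of smooth rational curves of self-intersection at most $-2$. Each chain meets $C$ transversally at one end, and a homogeneous element of degree $j$ has order $j$ along $C$.

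Let $0\ne s\in R_1$, and let $W$ be the exceptional part of $\di(s)$. Then $W$ is anti-nef, and $W-E$ is effective and does not contain $C$. So $EC\le WC\le0$. Since also $EE_i\le0$ for the curves in the chains, $\Z_X=E$. Thus $p_f=p_a(E)=g$, and Theorem \ref{t:exact} (a) applies.
\end{proof}

\begin{ex}\label{e:general}
Assume that $R_1\neq0$.

(1) Let $C$ be isomorphic to a smooth plane curve of degree $b\ge3$. Then $\omega_C=\cO_C(b-3)$ and $\gon(C)=b-1$, so $\br(R)=\sigma(C)=b-1$. For the coordinate ring of the plane embedding, this is the value found in \cite[Theorem 4.1]{OWY}.

(2) Let $C$ be a general complex curve of genus $g\ge2$, and let $L$ be generated and of positive degree. By Gieseker's theorem \cite{Gi}, the product map $H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$ is injective. The base-point-free pencil trick then gives $H^0(\omega_C\otimes L^{-2})=0$. Hence $\br(R)=3$.
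\end{ex}

\subsection{Complete intersections}

Let $R=\C[x_0,\dots,x_3]/(f_2,f_b)$, where $f_2$ and $f_b$ are forms of degrees $2$ and $b\ge3$ defining a smooth curve $C$. By \cite[\S4.2]{OWY}, we have $b=\br(\m)\le\br(R)\le2b-2$. Both extremes occur, and no other value does.

\begin{prop}
If the quadric $\{f_2=0\}$ is smooth, then $\br(R)=b$. Otherwise $\br(R)=2b-2$.
\end{prop}

\begin{proof}
Recall that $\omega_C=\cO_C(b-2)$. If the quadric is singular, then it is a cone of rank three whose vertex is not on $C$. Its ruling cuts out a pencil $L$ with $L^2\cong\cO_C(1)$. So $\omega_C\cong L^{2b-4}$ and $\sigma(C)\ge2b-2$.

Let the quadric be smooth. Suppose that $H^1(L^{b-1})\ne0$ for a generated $L$ of positive degree. Then $(b-1)\deg L\le2b(b-2)$, so $\deg L\le2b-3$. By the Riemann--Roch theorem, a reduced divisor $\Gamma\in|L|$ fails to impose independent conditions on forms of degree $b-2$. Now at most $2r+1$ points of $\PP^2$ impose independent conditions on forms of degree $r$, unless $r+2$ of them are collinear (\cite[Proposition 1]{EGH}). Applying this to a general projection, we see that $\Gamma$ contains $b$ collinear points. Their line lies on the quadric, so $L$ contains, say, $\cO_C(1,0)$. Hence $H^0(\cO_C(-1,b-2))\ne0$. This is impossible, since $H^0(\cO(-1,b-2))$ and $H^1(\cO(-1-b,-2))$ vanish on $\PP^1\times\PP^1$. So $\sigma(C)\le b$, and Theorem \ref{t:graded} finishes the proof.
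\end{proof}

\subsection{Comparison with a non-graded singularity}

Our last example proves Theorem \ref{t:A} (3). It also shows that conditions (a) and (b) of Theorem \ref{t:exact} cannot be weakened to $H^0(N)\ne0$.

\begin{ex}\label{e:noncone}
Let $C$ be a general complex curve of genus $g\ge2$, so that $\gamma=\gon(C)=\fl{(g+3)/2}$, and let $P\in C$. The ring $R=\bigoplus_{j\ge0}H^0(\cO_C(jP))$ is cone-like with $N=\cO_C(P)$, and $\br(R)=3$ by Example \ref{e:general}. We construct a cone-like singularity $A$ with the same $C$ and $N$ and with
\[
\br(A)\ge\gamma/4-1\ge(g-6)/8.
\]
For $g\ge31$ this is greater than $\br(R)$.

Let $Q\ne P$ be a point of $C$ with local parameter $u$, and let $t$ be the coordinate of $\PP^1$. Blow up $C\times\PP^1$ at $(P,0)$ and $(Q,0)$, and then at a general point of the exceptional curve over $(Q,0)$. Denote the strict transform of that curve by $E_1$. Denote the strict transforms of $C\times\{0\}$, $\{Q\}\times\PP^1$ and $C\times\{\infty\}$ by $C$, $E_2$ and $H$.

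The curves $C,E_1,E_2$ form a chain with self-intersection numbers $-2,-2,-1$. Let $A$ be the complete local ring obtained by contracting this chain, and let $X$ be the resulting resolution. We can blow down $E_2$ and then $E_1$, so $A$ is cone-like. We have $\Z_X=C+E_1+E_2$ and $\cO_C(-C)\cong\cO_C(P+Q)$. Hence $N\cong\cO_C(P)$.

On $X$ we have $H\cong\Spec\C[[u]]$, and $H$ meets the exceptional set only in $E_2$. The sheaf $\cO_X(H)$ is generated by $1$ and $t$. By \eqref{eq:gen} and Proposition \ref{p:real}, there is an ideal $I$ with $q(jI)=h^1(\cO_X(jH))$ for all $j\ge0$. Put $n=\br(I)$. Since $q((n-1)I)=q(nI)$, the restriction map $H^0(\cO_X(nH))\to H^0(\cO_H(nH))$ is onto. So there is $h\in H^0(\cO_X(nH))$ with $(h/t^n)|_H=u$.

Suppose that a function $h'$ has poles only along $H$ and has order $i$ along $C$. Then $(h'/t^i)|_C$ lies in $H^0(\cO_C(iP+iQ))$, and so it is constant if $2i<\gamma$. By subtracting a suitable polynomial in $t$ from $h$, we therefore obtain a function $h_1\neq 0$ with $\ord_C(h_1)\ge\gamma/2$. Put $b=\ord_{E_1}(h_1)$. From $\di(h_1)E_1=0$ we get $2b\ge\ord_C(h_1)$, so $b\ge\gamma/4$.

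The restriction of $h_1$ to $E_2$ is a polynomial $p(t)$ divisible by $t^b$. So $h_2=h_1-p(t)$ vanishes on $E_2$ and has order at least $b$ along $E_1$. The difference $h-h_2$ is a polynomial in $t$ which agrees with $h$ on $E_2$. Its degree is less than $n$, because $h/t^n$ vanishes at $E_2\cap H$. Hence $(h_2/t^n)|_H=u$. It follows that $h_2$ has order exactly one along $E_2$, and that its polar divisor is $nH$. Therefore
\[
0=\di(h_2)E_2\ge b-1-n,
\]
and $\br(A)\ge n\ge\gamma/4-1$.
\end{ex}

\end{document}
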